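\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathcal H}
\newcommand{\B}{\mathbf B}
\newcommand{\Sp}{\mathbf S}
\newcommand{\cl}{{\rm cl}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\II}{\mathrm{II}}

\title{A Schl\"afli formula for Whitney stratifications and real versions of the theorems of Hironaka and Teissier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the variation of the local Lipschitz--Killing curvatures along a Whitney stratum of a set definable in an arbitrary o-minimal structure. It follows that each critical set of a Lipschitz--Killing curvature has a local invariant which is constant on Whitney strata. For minimal varieties this invariant is the density. For austere real analytic sets we prove the converse as well: Whitney's condition (b) holds if and only if the curvature densities are constant.
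\end{abstract}

\maketitle

\section{Introduction}

Write $\B(y,r)$ for a closed ball and $b_k$ for the volume of the unit ball of $\R^k$. A subanalytic set $A\subset\R^n$ of dimension $d$ has at each point $y$ a density
$$\Theta_d(A,y)=\lim_{r\to0}\frac{\Hm^d(A\cap\B(y,r))}{b_dr^d},$$
by a theorem of K.~Kurdyka and G.~Raby \cite{kr}. For a complex analytic set this number is the multiplicity. Two theorems govern its behaviour in that case. H.~Hironaka \cite{hi} proved that the multiplicity is constant along Whitney strata. B.~Teissier \cite{te} proved that Whitney's conditions are equivalent to the constancy of all the polar multiplicities.

The real theory was built with these two theorems as its model. G.~Comte \cite{co} showed that the density is continuous along (w)-regular strata, and G.~Valette \cite{va} showed this for Whitney strata, as D.~Trotman had conjectured. The role of the polar multiplicities is played by the local Lipschitz--Killing curvatures $\Lambda_k^{\loc}$ of A.~Bernig and L.~Br\"ocker \cite{bb}. Their continuity is due to G.~Comte and M.~Merle \cite{cm} under condition (w), and to N.~Nguyen and G.~Valette \cite{nv} under condition (b) in polynomially bounded o-minimal structures. It can fail in other o-minimal structures \cite{tv}. These results do not say by how much the invariants vary, for which real sets they are constant, or when Whitney's conditions can be recovered from them. This paper addresses these three questions.

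It is convenient to use the densities of the curvature measures $\Lambda_k(A,\cdot)$ and their sums
\begin{equation}\label{fm_h}
\lambda_k(A,y)=\lim_{r\to0}\frac{\Lambda_k(A,\B(y,r))}{b_kr^k},\qquad h_k=\lambda_k+\lambda_{k+2}+\lambda_{k+4}+\cdots\qquad(k\ge1).
\end{equation}
The sequences $(\Lambda_k^{\loc})$, $(\lambda_k)$ and $(h_k)$ determine each other by universal linear relations \cite{bb,cm,du}. One has $h_d=\Theta_d$, and $2h_k$ is the mean Euler characteristic of the link of a section of $A$ by an $(n-k+1)$-plane through $y$ \cite{du}.

Our main result (Theorem \ref{thm_main}) is an identity, valid in every o-minimal structure. If $\gamma$ is a definable $C^1$ path in a Whitney stratum, then
$$h_k(A,\gamma(1))-h_k(A,\gamma(0))=\lim_{r\to0}\delta_kA(W_r).$$
Here $\delta_kA$ is the first variation of the $k$-th Lipschitz--Killing curvature, and $W_r$ is an explicit vector field supported within distance $r$ of $\gamma$.

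Consequently $h_k$ is \emph{constant} along the Whitney strata of any definable set which is critical for $\Lambda_k$ (Theorem \ref{thm_crit}). For $k=d$ this extends Hironaka's theorem to definable sets of bounded mean curvature, and to all real analytic sets whose regular part is minimal (Theorem \ref{thm_min}). Their densities need not be integers, so the conclusion does not follow from continuity.

We then extend Teissier's theorem to real analytic sets whose regular part is austere in the sense of R.~Harvey and H.~B.~Lawson \cite{hl}. For such a set, condition (b) along a submanifold is equivalent to the constancy of the curvature densities of the regular part, and also to the continuity of the sum of their absolute values (Theorem \ref{thm_teissier}). Complex analytic sets are austere, so the classical theorem is a special case. We do not obtain a numerical criterion for arbitrary real sets. Remark \ref{rem_no} shows that the local Lipschitz--Killing curvatures cannot provide one.

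Several ingredients come from earlier work. Formulas of Schl\"afli type are known for smooth hypersurfaces \cite{rs} and for variations of the metric on a subanalytic space \cite{be1}. First variations of curvature integrals go back to R.~Reilly \cite{re}. The forms of Lemma \ref{lem_forms} are of the kind used by S.-S.~Chern \cite{ch}. The proof of the converse combines the special Lagrangian calibration of \cite{hl} with the standard use of the monotonicity formula. The main new observation is that condition (b) makes the errors in the Schl\"afli formula for cones small \emph{after integration}, with no control on the speed at which the rescaled sets move.

Section 2 fixes the definitions, and Section 3 contains preliminary estimates. The formula and the constancy theorems are proved in Section 4, and the converse in Section 5.

\section{Definable stratifications and normal cycles}

\subsection{O-minimal structures}
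Throughout, $\D$ is an arbitrary o-minimal structure on the real field, and we speak of $\D$-sets and $\D$-maps. We use cell decomposition, the monotonicity theorem and the uniform bound on the number of connected components in a $\D$-family \cite{dries}. Local statements about real analytic or subanalytic sets are read in the structure of globally subanalytic sets.

The letter $U$ denotes a bounded open $\D$-subset of $\R^n$. We write $s_k=(k+1)b_{k+1}$ for the volume of the unit sphere $\Sp^k$, so that $s_{k+1}=2\pi s_{k-1}/k$.

\subsection{Stratifications}
Let $X$ and $Y$ be $C^1$ submanifolds of $\R^n$. The pair $(X,Y)$ satisfies \textbf{Whitney's condition (b)} if
\begin{equation}\label{fm_b}
\frac{\langle u_i,x_i-y_i\rangle}{|x_i-y_i|}\longrightarrow0
\end{equation}
whenever $x_i\in X$ and $y_i\in Y$ are distinct points converging to one point of $Y$, and $u_i$ is a unit normal to $X$ at $x_i$. It satisfies \textbf{condition (w)} if, locally along $Y$, one has $|\langle u,e\rangle|\le C|x-y|$ for all unit vectors $u\perp T_xX$ and $e\in T_yY$.

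A \textbf{Whitney stratification} of a closed $\D$-set is a finite partition into connected $C^2$ $\D$-manifolds which satisfies the frontier condition and condition (b) for all pairs of strata.

\subsection{Legendrian cycles}
Let $E=\R^n\times\Sp^{n-1}$, with points $(x,u)$, projection $\pi(x,u)=x$ and contact form $\alpha=\langle u,dx\rangle$. For a positive orthonormal frame $(u,e_2,\dots,e_n)$, define forms $\kappa_j$ by
$$\sum_{j=0}^{n-1}\kappa_jt^j=\bigwedge_{i=2}^n\langle e_i,\,t\,dx+du\rangle .$$
They do not depend on the frame, have polynomial coefficients, and satisfy
\begin{equation}\label{fm_dk}
d\kappa_j=(n-j)\,\alpha\wedge\kappa_{j-1}\qquad(j\ge1).
\end{equation}

\begin{dfn}
A \textbf{Legendrian $\D$-cycle} in $U$ is a finite integer combination $N$ of bounded oriented $C^1$ $\D$-submanifolds of $E$ of dimension $n-1$ such that
\begin{itemize}
\item[(1)] $\alpha$ vanishes on each of these submanifolds;
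\item[(2)] $N(d\beta)=0$ for every smooth form $\beta$ with compact support in $U\times\Sp^{n-1}$.
\end{itemize}
Here $N(\cdot)$ is integration over $N$. We write $|N|$ for the union of the submanifolds. We call $N$ \textbf{(b)-regular along $Y\subset U$} if (\ref{fm_b}) holds whenever $(x_i,u_i)\in|N|$, $y_i\in Y$, $x_i\ne y_i$, and $x_i,y_i$ converge to one point of $Y$.
\end{dfn}

For a Borel set $Z\subset U$, a continuous vector field $V$ with compact support in $U$, and $k\ge1$, put
\begin{equation}\label{fm_def}
\Lambda_j(N,Z)=\frac{N(\mathbf 1_{\pi^{-1}Z}\,\kappa_j)}{s_{n-j-1}},\qquad
\delta_kN(V)=\frac{N(\langle u,V(x)\rangle\,\kappa_{k-1})}{b_{n-k}}.
\end{equation}
The numbers $\lambda_k(N,y)$ and $h_k(N,y)$ are then defined by (\ref{fm_h}).

Every closed $\D$-set $A$ has a \textbf{normal cycle} $N(A)$, which is a Legendrian $\D$-cycle in $U$. We write $A$ for $N(A)$ in the notation above. We need the following known properties \cite{fu,bk,be2}.
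\begin{itemize}
\item[(N1)] For any Whitney stratification of $A$, the cycle $N(A)$ is carried by the unit normal bundles of the strata. It is therefore (b)-regular along each stratum.
\item[(N2)] If $F$ is a $C^2$ $\D$-diffeomorphism of $\R^n$, then $N(F(A))$ is the image of $N(A)$ under the contact transformation of $E$ induced by $F$.
\item[(N3)] The curvature measures $\Lambda_j(A,\cdot)$ are unchanged when $\R^n$ is embedded linearly and isometrically in a larger Euclidean space. If $\dim A=d$, then $\Lambda_d(A,\cdot)$ is the restriction of $\Hm^d$ to $A$, and $\Lambda_j(A,\cdot)=0$ for $j>d$.
\end{itemize}
By adding two coordinates, \emph{we assume from now on that the sets under study, and the projections $\pi(|N|)$, have dimension at most $n-2$.}

\section{Preliminary results on $\D$-sets}

\begin{pro}\label{pro_area}
Let $M$ be a $C^1$ $\D$-manifold of dimension $m$, let $G_t:M\to\R^q$ be a $\D$-family of $C^1$ maps, and let $K\subset\R^q$ be a compact $\D$-set. The constants $C$ below do not depend on $t$ or $\varepsilon$.
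\begin{itemize}
\item[(i)] For every polynomial map $P:\R^q\to\R^m$,
$$\int_{G_t^{-1}(K)}|G_t^*(dP_1\wedge\dots\wedge dP_m)|\le C\,\Hm^m\big(P(G_t(M)\cap K)\big).$$
\item[(ii)] For every continuous $m$-form $\beta$, one has $\int_{G_t^{-1}(K)}|G_t^*\beta|\le C$.
\item[(iii)] Let $p$ be a polynomial and $\beta=p\beta'+dp\wedge\beta''$, with $\beta',\beta''$ continuous. If $|p|\le\varepsilon$ on $G_t(M)\cap K$, then $\int_{G_t^{-1}(K)}|G_t^*\beta|\le C\varepsilon$.
\end{itemize}
\end{pro}

\begin{proof}
A regular point of $P\circ G_t$ is isolated in its fibre. The number of such points in a fibre is thus bounded independently of $t$ and of the fibre, and (i) follows from the area formula.

For (ii), expand $\beta$ in the coordinates $z_i$ and apply (i) to the coordinate projections. The same argument bounds the contribution of $p\beta'$ in (iii) by $C\varepsilon$. For $dp\wedge\beta''$, apply (i) to the maps $(p,z_{i_1},\dots,z_{i_{m-1}})$. They send $G_t(M)\cap K$ into boxes of volume at most $C\varepsilon$.
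\end{proof}

Denote by $N_{y,r}$ the image of $N$ under $(x,u)\mapsto((x-y)/r,u)$.

\begin{lem}\label{lem_density}
Let $N$ be a Legendrian $\D$-cycle in $U$, and let $y\in U$ and $j\ge1$. The limit $\lambda_j(N,y)$ exists. For every $C^1$ function $f$ on $[0,\infty)$ with compact support,
$$\lim_{r\to0}\int f(|x|)\,d\Lambda_j(N_{y,r},x)=\lambda_j(N,y)\int_{\R^j}f(|x|)\,dx .$$
\end{lem}

\begin{proof}
We have $r^{-j}\Lambda_j(N,\B(y,r))=\Lambda_j(N_{y,r},\B(0,1))$. Expand $\kappa_j$ in coordinates and apply the area formula to each term. This writes the right side as a finite sum of integrals $\int_{[-1,1]^{n-1}}\psi(w,r)\,dw$, where each $\psi$ is a bounded $\D$-function. For fixed $w$, the function $\psi(w,r)$ has a limit as $r\to0$. Dominated convergence gives the first assertion.

It follows that $\Lambda_j(N_{y,r},\B(0,\rho))$ tends to $\lambda_j(N,y)b_j\rho^j$, uniformly for bounded $\rho>0$. An integration by parts in $\rho$ gives the second assertion.
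\end{proof}

The next lemma explains the notation $\delta_k$.

\begin{lem}\label{lem_var}
Let $A$ be a closed $\D$-set and $V$ a $C^3$ $\D$-vector field with compact support in $U$. Then
$$\frac{d}{dt}\Big|_{t=0}\Lambda_k\big(({\rm id}+tV)(A),U\big)=\delta_kA(V).$$
\end{lem}

\begin{proof}
The contact transformations induced by ${\rm id}+tV$ have an initial velocity $\widetilde V$ with $\alpha(\widetilde V)=\langle u,V(x)\rangle$. By (N2), Cartan's formula and the cycle condition, the derivative equals $N(A)(\iota_{\widetilde V}d\kappa_k)/s_{n-k-1}$. Now use (\ref{fm_dk}) and the vanishing of $\alpha$ on $N(A)$.
\end{proof}

We say that $A$ is \textbf{critical for $\Lambda_k$ in $U$} if $\delta_kA=0$ there. The fields of Lemma \ref{lem_var} are uniformly dense among continuous fields with compact support, so this is the usual variational notion. It is not affected by adding coordinates: by reflection, $\delta_kA$ vanishes on fields normal to a linear subspace containing $A$.

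For $k=\dim A$, criticality means that $A$ is a stationary varifold. This includes a balancing condition along the strata of codimension one. For analytic sets that condition is automatic, as we now show.

\begin{lem}\label{lem_analytic}
Let $M$ be an analytic minimal submanifold of dimension $m$ of an open set $\Omega\subset\R^q$, and assume that $M$ is subanalytic in $\Omega$. Suppose that
\begin{itemize}
\item[$(*)$] every connected analytic $m$-submanifold of $\Omega$ which contains a nonempty open subset of $M$ lies in $\cl(M)$.
\end{itemize}
Then $M$ is stationary in $\Omega$. If moreover $M$ is oriented and calibrated by a constant $m$-form, then the current $M$ has no boundary in $\Omega$.
\end{lem}

\begin{proof}
Put $S=(\cl(M)\cap\Omega)\setminus M$. We use cell decomposition and the Puiseux theorem with parameters \cite{pa}. They give a closed subanalytic set $Z$ of dimension at most $m-2$ with the following property. Near a point of $S\setminus Z$, the set $S$ is an analytic $(m-1)$-manifold, and $M$ is a finite disjoint union of half-sheets bounded by $S$. Each half-sheet is parametrized by $S$ and the distance to $S$, through a convergent Puiseux series in that distance. In particular it is a $C^1$ manifold with boundary.

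Write a half-sheet as the graph of a map $F$ over one side of an analytic hypersurface in its tangent plane at the given point. Choose analytic coordinates $(w,t)$ on this plane in which that side is $\{t>0\}$. Then $F=\sum_aF_a(w)t^a$ is a convergent Puiseux series with exponents in $\{0\}\cup[1,\infty)$. In Euclidean coordinates, $F$ solves the minimal surface system
$$\sum_{i,j}g^{ij}(DF)\,\partial_i\partial_jF=0.$$
Suppose that a nonintegral exponent occurs, and let $a>1$ be the smallest one. The smallest nonintegral exponent on the left is then $a-2$, with coefficient
$$a(a-1)\Big(\sum_{i,j}g^{ij}\,\partial_it\,\partial_jt\Big)\Big|_{t=0}F_a(w).$$
This is not identically zero, because $(g^{ij})$ is positive definite. So all the exponents are integers, and the half-sheet extends across $S$ to an analytic minimal submanifold. By $(*)$, its other half is again a half-sheet of $M$.

Thus, locally on $\Omega\setminus Z$ and up to a null set, $M$ is a finite sum of minimal submanifolds without boundary. Hence it is stationary there. In the calibrated case, the calibration has norm one on each extended sheet by continuity. It therefore orients the two halves coherently, and $M$ has no boundary in $\Omega\setminus Z$.

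It remains to remove $Z$. Locally $\Hm^m(M\cap\B(x,r))\le Cr^m$, by Proposition \ref{pro_area}(ii). A compact part of $Z$ can be covered by finitely many balls with $\sum r_i^{m-1}$ arbitrarily small. This yields cut-off functions $\chi$, vanishing near that part, for which $\int_M(|1-\chi|+|\nabla\chi|)$ is arbitrarily small. Multiplying test fields and test forms by $\chi$ extends both conclusions to $\Omega$.
\end{proof}

The \textbf{regular part} of a real analytic set $A$ of dimension $d$ is the set of points near which $A$ is an analytic $d$-manifold. It satisfies $(*)$, by analytic continuation and because its complement in $A$ has dimension less than $d$.

\section{Variation of the local Lipschitz--Killing curvatures}

Fix $1\le k\le n-2$. Fix also a smooth function $\varphi$ supported in $(1/2,1)$ with $\int_{\R^k}\varphi(|x|)\,dx=1$. The function $g(\rho)=s_{k-1}\rho^{k-1}\varphi(\rho)$ then has integral one.

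\subsection{Forms adapted to cones}
Put
$$p(x,u)=\langle x,u\rangle,\qquad \Sigma=\{(x,u)\in E: x\neq0,\ p=0\},$$
and let $K=\{(x,u)\in E:1/2\le|x|\le1\}$. The hypersurface $\Sigma$ carries the normal cycle of every cone away from its vertex $0$. Let $J$ be the set of integers $j\equiv k \pmod 2$ with $k\le j\le n-1$, and put $w_j=1/(s_{n-j-1}s_{j-1})$.

\begin{lem}\label{lem_forms}
There are smooth forms $\omega$ and $\eta$ on $E$, supported in $K$, and an $n$-form $\nu$ on $\R^n$, supported in $\pi(K)$, such that after restriction to $\Sigma$
\begin{align}
\omega&=\sum_{j\in J}w_j\,g(|x|)\,|x|^{1-j}\kappa_j+\alpha\wedge\eta,\label{fm_w1}\\
d\omega&=b_{n-k}^{-1}\,\varphi(|x|)\,\alpha\wedge\kappa_{k-1}+\pi^*\nu.\label{fm_w2}
\end{align}
\end{lem}

\begin{proof}
It suffices to construct $\omega$ and $\eta$ on $\Sigma$ and to extend them. On $\Sigma$ write $x=\rho v$ with $|v|=1$, and choose a positive orthonormal frame $(u,v,e_3,\dots,e_n)$. Put
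$$a=\langle u,dv\rangle=-\langle v,du\rangle,\qquad\theta_i=\langle e_i,dv\rangle,\qquad\psi_i=\langle e_i,du\rangle .$$
Define forms $\tau_j$ by $\sum_j\tau_jt^j=\bigwedge_{i=3}^n(t\theta_i+\psi_i)$. They do not depend on the frame, and $\tau_{-1}=\tau_{n-1}=0$. The definitions give
\begin{equation}\label{fm_kt}
\alpha=\rho a,\qquad\kappa_j=\rho^{j-1}d\rho\wedge\tau_{j-1}-\rho^j a\wedge\tau_j .
\end{equation}
With the skew-symmetric matrix $\xi_{il}=\langle de_i,e_l\rangle$, the structure equations are
$$d\theta_i=a\wedge\psi_i+\sum_l\xi_{il}\wedge\theta_l,\qquad d\psi_i=-a\wedge\theta_i+\sum_l\xi_{il}\wedge\psi_l .$$
The terms in $\xi_{il}$ do not contribute to the differential of $\bigwedge_i(t\theta_i+\psi_i)$. Hence
\begin{equation}\label{fm_dt}
d\tau_{j-1}=a\wedge\big((n-j)\tau_{j-2}-j\tau_j\big).
\end{equation}

Set
$$\omega=g(\rho)\,d\rho\wedge\sum_{j\in J}w_j\tau_{j-1},\qquad\eta=g(\rho)\sum_{j\in J}w_j\tau_j .$$
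Then (\ref{fm_w1}) follows from (\ref{fm_kt}). The recursion for the $s_i$ gives $jw_j=(n-j-2)w_{j+2}$, so the weighted sum of the identities (\ref{fm_dt}) telescopes. With $l=\max J$ we obtain
$$d\omega=(n-k)w_k\,g(\rho)\,a\wedge d\rho\wedge\tau_{k-2}+lw_l\,g(\rho)\,d\rho\wedge a\wedge\tau_l .$$
By (\ref{fm_kt}), $\alpha\wedge\kappa_{k-1}=\rho^{k-1}a\wedge d\rho\wedge\tau_{k-2}$. The first term is therefore $b_{n-k}^{-1}\varphi(\rho)\,\alpha\wedge\kappa_{k-1}$.

If $l=n-1$, the second term is zero. If $l=n-2$, then $a\wedge\tau_l$ is, up to sign, the volume form of the unit sphere in the variable $v$. In both cases the second term is pulled back from $\R^n$.
\end{proof}

\subsection{Whitney condition (b)}

\begin{thm}[Main Theorem]\label{thm_main}
Let $N$ be a Legendrian $\D$-cycle in $U$ which is (b)-regular along a $C^1$ $\D$-submanifold $Y\subset U$. Let $\gamma:[0,1]\to Y$ be a $C^1$ $\D$-path, and put
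$$W_r(x)=-\frac1{r^k}\int_0^1\varphi\Big(\frac{|x-\gamma(s)|}{r}\Big)\gamma'(s)\,ds .$$
Then
\begin{equation}\label{fm_main}
h_k(N,\gamma(1))-h_k(N,\gamma(0))=\lim_{r\to0}\delta_kN(W_r).
\end{equation}
In particular this holds when $N=N(A)$ and $\gamma$ lies in a stratum of a Whitney stratification of a closed $\D$-set $A$.
\end{thm}

\begin{proof}
Take $r$ smaller than the distance from $\gamma([0,1])$ to $\R^n\setminus U$. Consider the $\D$-family of maps
$$G_r:[0,1]\times E\to E,\qquad G_r(s,x,u)=\Big(\frac{x-\gamma(s)}{r},u\Big).$$
For an $n$-form $\beta$ supported in $K$, put $T_r(\beta)=\int_{[0,1]\times N}G_r^*\beta$. Since $N$ is a cycle in $U$, the homotopy formula gives
\begin{equation}\label{fm_stokes}
N_{\gamma(1),r}(\omega)-N_{\gamma(0),r}(\omega)=T_r(d\omega).
\end{equation}

Condition (b) and the compactness of $\gamma([0,1])$ provide a function $\varepsilon(r)$, tending to $0$ with $r$, such that
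$$|p|\le\varepsilon(r)\quad\text{on}\quad G_r([0,1]\times|N|)\cap K.$$

\emph{Claim. Let $\beta$ be a smooth form supported in $K$ whose restriction to $\Sigma$ is zero. If $\deg\beta=n$, then $T_r(\beta)\to0$. If $\deg\beta=n-1$, then $N_{\gamma(i),r}(\beta)\to0$ for $i=0,1$.}

Indeed, $dp$ vanishes nowhere on $E$. Using local coordinates which include $p$ and a partition of unity, we can write $\beta=p\beta'+dp\wedge\beta''$ with $\beta'$ and $\beta''$ smooth. By Proposition \ref{pro_area}(iii), the integrals in question are at most $C\varepsilon(r)$. This proves the claim.

We now evaluate the two sides of (\ref{fm_stokes}). Let $y$ be $\gamma(0)$ or $\gamma(1)$. Since $\alpha$ vanishes on $N_{y,r}$, the claim and (\ref{fm_w1}) give
$$N_{y,r}(\omega)=\sum_{j\in J}\frac1{s_{j-1}}\int g(|x|)\,|x|^{1-j}\,d\Lambda_j(N_{y,r},x)+o(1).$$
We have $\int_{\R^j}g(|x|)|x|^{1-j}dx=s_{j-1}$. By Lemma \ref{lem_density}, $N_{y,r}(\omega)$ tends to $h_k(N,y)$.

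For the right side, the claim and (\ref{fm_w2}) give
$$T_r(d\omega)=b_{n-k}^{-1}\,T_r\big(\varphi(|x|)\,\alpha\wedge\kappa_{k-1}\big)+T_r(\pi^*\nu)+o(1).$$
The set $\pi(G_r([0,1]\times|N|))$ has dimension at most $n-1$, so $T_r(\pi^*\nu)=0$. On $[0,1]\times|N|$ we have
$$G_r^*\alpha=-r^{-1}\langle u,\gamma'(s)\rangle\,ds,\qquad ds\wedge G_r^*\kappa_{k-1}=r^{1-k}\,ds\wedge\kappa_{k-1}.$$
Fubini's theorem now yields
\begin{equation}\label{fm_T}
b_{n-k}^{-1}\,T_r\big(\varphi(|x|)\,\alpha\wedge\kappa_{k-1}\big)=\delta_kN(W_r).
\end{equation}
Letting $r\to0$ in (\ref{fm_stokes}) proves (\ref{fm_main}). The last assertion follows from (N1).
\end{proof}

\begin{rem}
If the stratification is (w)-regular, then $|\langle u,\gamma'(s)\rangle|\le Cr|\gamma'(s)|$ on the domain of integration in (\ref{fm_T}). By Proposition \ref{pro_area}(ii), $|\delta_kA(W_r)|$ is then at most a constant times the length of $\gamma$. This recovers the theorem of \cite{nv} that the curvatures are locally Lipschitz on such strata.
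\end{rem}

The formula also gives a criterion for continuity which does not require $\D$ to be polynomially bounded. Its hypothesis is a real analogue of the equidimensionality condition in \cite{te}.

\begin{cor}
Let $N$ and $Y$ be as in Theorem \ref{thm_main}, and let $y_0\in Y$. Let $D$ be the set of limits of pairs $\big((x-y)/|x-y|,u\big)$, where $(x,u)\in|N|$, $y\in Y$, $x\ne y$ and $x,y\to y_0$. If $\dim D\le n-2$, then $h_k(N,\cdot)|_Y$ is continuous at $y_0$.
\end{cor}

\begin{proof}
Segments in a $\D$-chart of $Y$ form a $\D$-family of paths from $y_0$ to the nearby points $y$. The set $K_0=\{(\rho v,u):1/2\le\rho\le1,\ (v,u)\in D\}$ is compact, of dimension at most $n-1$. Given $\epsilon>0$, the set $G_r([0,1]\times|N|)\cap K$ lies within distance $\epsilon$ of $K_0$ once $y$ is close to $y_0$ and $r$ is small. The coordinate projections of this neighbourhood to $\R^n$ have volumes tending to $0$ with $\epsilon$. We conclude by (\ref{fm_main}), (\ref{fm_T}) and Proposition \ref{pro_area}(i).
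\end{proof}

\subsection{Critical sets and minimal varieties}

\begin{thm}\label{thm_crit}
Let $A$ be a closed $\D$-set which is critical for $\Lambda_k$ in $U$. Then $h_k(A,\cdot)$ is locally constant on $Y\cap U$ for every stratum $Y$ of every Whitney stratification of $A$. In particular, on $U$ it is a $\D$-function with finitely many values.
\end{thm}

\begin{proof}
Nearby points of $Y\cap U$ are joined by $C^1$ $\D$-paths, and the right side of (\ref{fm_main}) is zero. The sets $Y\cap U$ have finitely many connected components.
\end{proof}

Recall that a set $A$ of dimension $d$ has \textbf{bounded mean curvature} in $U$ if there is a bounded Borel field $H$ such that $\int_A{\rm div}_AV\,d\Hm^d=-\int_A\langle H,V\rangle\,d\Hm^d$ for every $C^1$ field $V$ with compact support in $U$.

\begin{thm}\label{thm_min}
Let $A$ have dimension $d$. Suppose that either
\begin{itemize}
\item[(i)] $A$ is a closed $\D$-set with bounded mean curvature in $U$, or
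\item[(ii)] $A$ is a real analytic subset of $U$ whose regular part is minimal.
\end{itemize}
Then, in $U$, the density $\Theta_d(A,\cdot)$ is locally constant along the strata of every Whitney stratification of $A$. In case (ii) the strata are understood to be subanalytic.
\end{thm}

\begin{proof}
The statement is local. By Lemma \ref{lem_analytic}, case (ii) reduces to case (i) with $H=0$.

In case (i), Lemma \ref{lem_var} and (N3) give $\delta_dA(V)=-\int_A\langle H,V\rangle\,d\Hm^d$. This identity extends to continuous $V$. On the strata of dimension $d$, the field $H$ agrees almost everywhere with the classical mean curvature vector, so it is normal. Let $\perp$ denote the component normal to $A$ at $x$. Then
$$|\delta_dA(W_r)|\le\frac{C}{r^d}\int_0^1\int_{A\cap\B(\gamma(s),r)}|\gamma'(s)^\perp|\,d\Hm^d(x)\,ds .$$
The function $r^{-d-1}|\gamma'(s)^\perp|$ is the Jacobian of $(s,x)\mapsto(x-\gamma(s))/r$. Its integral over the preimage of the unit ball is bounded independently of $r$, by Proposition \ref{pro_area}(ii) applied to the coordinate $(d+1)$-forms. Hence $|\delta_dA(W_r)|\le Cr$, and Theorem \ref{thm_main} with $k=d$ gives the result.
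\end{proof}

\begin{rem}
The form $\kappa_{k-1}$ has $k-1$ factors $dx$. Strata of dimension less than $k-1$ therefore do not contribute to $\delta_kA$. For example, suppose that $A$ is a smooth Ricci-flat $d$-manifold outside a closed $\D$-set of dimension at most $d-4$. On the smooth part, $\Lambda_{d-2}$ is a multiple of the scalar curvature measure, so $A$ is critical for $\Lambda_{d-2}$. Thus $\lambda_{d-2}+\Theta_d$ is constant along its Whitney strata.
\end{rem}

\section{A numerical criterion for Whitney's condition (b)}

Let $X\subset\R^n$ be a bounded $C^2$ $\D$-submanifold of dimension $d$. For a normal vector $\xi$, let $\II_\xi$ be the shape operator, and let $\sigma_i(\II_\xi)$ be the $i$-th elementary symmetric function of its eigenvalues. The manifold $X$ is \textbf{austere} if $\sigma_i(\II_\xi)=0$ for all $\xi$ and all odd $i$. Equivalently, the nonzero eigenvalues come in pairs of opposite sign. Complex submanifolds are austere, and so are minimal submanifolds whose shape operators have rank at most two.

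Let $\nu X\subset\R^n\times\R^n$ be the normal bundle. Orient it so that $(x,\xi)\mapsto x+\xi$ preserves the orientation near the zero section. We say that $X$ is \textbf{normally closed in $U$} if the current $\nu X$ has no boundary in $U\times\R^n$. In that case the unit normal bundle $N(X)$, oriented as the boundary of the disc bundle, is a Legendrian $\D$-cycle in $U$. We write $\Lambda_k(X,\cdot)$ and $\lambda_k(X,y)$ for its curvature measures and their densities. For $0\le j\le d$ and a bounded Borel function $f$,
\begin{equation}\label{fm_weyl}
N(X)(f\kappa_j)=\int_X\int_{u\perp T_xX,\ |u|=1}f(x,u)\,\sigma_{d-j}(-\II_u)\,du\,dx ,
\end{equation}
and $\kappa_j$ vanishes on $N(X)$ for $j>d$.

Suppose that $X$ is austere, and use the complex coordinates $z=x+i\xi$. The form $i^{d-n}dz_1\wedge\dots\wedge dz_n$ restricts on $\nu X$ to
\begin{equation}\label{fm_vol}
\det(I-i\,\II_\xi)\,dx\,d\xi=\sum_{j\ge0}(-1)^j\sigma_{2j}(\II_\xi)\,dx\,d\xi .
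\end{equation}
Each term of this sum is nonnegative, and the sum is the volume element of $\nu X$. So $\nu X$ is calibrated by a constant form, as observed in \cite{hl}. If $X$ is normally closed in $U$, then $\nu X$ is area-minimizing in $U\times\R^n$, and in particular stationary.

\begin{lem}\label{lem_closed}
Let $X$ be the regular part of a real analytic subset $A$ of $U$. If $X$ is austere, then it is normally closed in $U$.
\end{lem}

\begin{proof}
The manifold $\nu X$ is analytic, subanalytic and calibrated. By Lemma \ref{lem_analytic}, it suffices to check $(*)$. Let $Q\subset U\times\R^n$ be a connected analytic $n$-manifold containing a nonempty open subset of $\nu X$. By analytic continuation, the projection $(x,\xi)\mapsto x$ sends $Q$ into $A$ and has generic rank $d$ on $Q$, and $\langle\xi,dx\rangle$ vanishes on $Q$.

Since $\dim(A\setminus X)<d$, the points of $Q$ where the rank is $d$ and $x\in X$ are dense in $Q$. At such a point $\xi\perp T_xX$. Hence $Q\subset\cl(\nu X)$.
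\end{proof}

\begin{lem}\label{lem_m}
Let $X$ be austere and normally closed in $U$. For $y\in U$, the density of $\nu X$ at $(y,0)$ is
$$m(X,y):=\sum_{k=1}^d|\lambda_k(X,y)| .$$
\end{lem}

\begin{proof}
By (\ref{fm_weyl}), the measure $\Lambda_k(X,\cdot)$ is zero if $d-k$ is odd, and has the sign $(-1)^j$ if $d-k=2j$. Integrate (\ref{fm_vol}) over the normal discs of radius $(r^2-|x-y|^2)^{1/2}$. This gives
$$\Hm^n\big(\nu X\cap\B((y,0),r)\big)=\sum_{k=0}^db_{n-k}\int_{\B(y,r)}\big(r^2-|x-y|^2\big)^{\frac{n-k}2}\,d|\Lambda_k|(X,x).$$
Divide by $b_nr^n$ and let $r\to0$. The term $k=0$ tends to zero, because $|\Lambda_0|(X,\cdot)$ is a finite measure without atoms. For $k\ge1$ the limit is $|\lambda_k(X,y)|$, by Lemma \ref{lem_density} and the identity
$$b_{n-k}\int_{x\in\R^k,\ |x|\le1}(1-|x|^2)^{(n-k)/2}dx=b_n. \qedhere$$
\end{proof}

\begin{thm}\label{thm_teissier}
Let $X$ be austere. Assume that $X$ is the regular part of a real analytic subset of $U$, or that it is a $\D$-manifold which is normally closed in $U$. Let $Y\subset U$ be a connected $C^1$ submanifold, subanalytic in the first case and definable in the second. The following are equivalent:
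\begin{itemize}
\item[(i)] the pair $(X,Y)$ satisfies Whitney's condition (b);
\item[(ii)] all the functions $\lambda_k(X,\cdot)$, $1\le k\le d$, are constant on $Y$;
\item[(iii)] the function $m(X,\cdot)$ is continuous on $Y$.
\end{itemize}
\end{thm}

\begin{proof}
The three conditions are local along $Y$. By Lemma \ref{lem_closed}, it is enough to treat the second case.

(i)$\Rightarrow$(ii). The cycle $N(X)$ is (b)-regular along $Y$. Consider the function $u\mapsto\sigma_i(-\II_u)\,u$ on a unit normal sphere. It is zero for odd $i$, and it is an odd function of $u$ for even $i$. By (\ref{fm_weyl}), $\delta_kN(X)=0$ for every $k$. Theorem \ref{thm_main} shows that every $h_k$ is constant on $Y$, and hence so is $\lambda_k=h_k-h_{k+2}$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Put $\Theta(y,r)=\Hm^n(\nu X\cap\B((y,0),r))/b_nr^n$. Let $M_{y,r}$ be the normal bundle of $(X-y)/r$, which equals $(\nu X-(y,0))/r$. The monotonicity formula for stationary varifolds \cite[\S17]{si} says that $\Theta(y,r)$ is nondecreasing in $r$. Together with Lemma \ref{lem_m}, it gives for small $r$
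\begin{equation}\label{fm_mono}
\Theta(y,2r)-m(X,y)=\frac1{b_n}\int_{M_{y,r}\cap\B(0,2)}\frac{|z^\perp|^2}{|z|^{n+2}}\,d\Hm^n(z).
\end{equation}
At a point $z=(x,\xi)$ of a normal bundle, the vector $(\xi,0)$ is normal to that bundle. Therefore
\begin{equation}\label{fm_p}
|\langle x,\xi\rangle|\le|\xi|\,|z^\perp| .
\end{equation}

Suppose that (b) fails at $y\in Y$. There are then $\delta\in(0,1]$, points $x_i\in X$ and $y_i\in Y$ tending to $y$, and unit normals $u_i$ at $x_i$, such that
$$|\langle u_i,x_i-y_i\rangle|\ge\delta r_i,\qquad r_i=|x_i-y_i|>0 .$$
The point $z_i=((x_i-y_i)/r_i,u_i)$ lies on $M_{y_i,r_i}$ and has norm $\sqrt2$. On the ball $\B(z_i,\delta/4)$ we have $|z|\le2$ and $|\langle x,\xi\rangle|\ge\delta/2$. By (\ref{fm_p}), $|z^\perp|\ge\delta/4$ on the part of $M_{y_i,r_i}$ in this ball. That part has volume at least $b_n(\delta/4)^n$, by monotonicity at the smooth point $z_i$. So (\ref{fm_mono}) gives
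$$m(X,y_i)\le\Theta(y_i,2r_i)-(\delta/8)^{n+2}.$$
For each small $R>0$, monotonicity also gives
$$\limsup_i\Theta(y_i,2r_i)\le\limsup_i\Theta(y_i,R)\le\Theta(y,R).$$
Letting $R\to0$, we obtain
$$\limsup_i m(X,y_i)\le m(X,y)-(\delta/8)^{n+2},$$
which contradicts (iii).
\end{proof}

\begin{rem}
For the regular part of a complex analytic set, the numbers $|\lambda_{d-2j}(X,y)|$ are the polar multiplicities \cite{lo}. The equivalence of (i) and (ii) is then the numerical criterion of Teissier \cite{te}.
\end{rem}

\begin{rem}\label{rem_no}
Neither implication holds for general semialgebraic sets. The family of cones $x^2+y^2=t^2z^2$, $t>0$, is Whitney regular along the $t$-axis, and its density is not constant. In the other direction, consider
$$A=\Big\{(x,z,t)\in\R^3:\ x\ge0,\ z=\frac{t^2x^2}{t^4+x^2}\Big\},$$
where $z=0$ when $x=t=0$. At every point of the $t$-axis the density is $1/2$ and the link is an arc. So $h_1=h_2=1/2$, and all the local Lipschitz--Killing curvatures are constant along this axis. On the curve $x=2t^2$, however, $z/x=2/5$ and $\partial z/\partial x=4/25$, while $\partial z/\partial t$ tends to $0$. Condition (b) therefore fails at the origin.
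\end{rem}

\begin{thebibliography}{99}

\bibitem{be1} A.~Bernig, \emph{Variation of curvatures of subanalytic spaces and Schl\"afli-type formulas}, Ann. Global Anal. Geom. \textbf{24} (2003), 67--93.

\bibitem{be2} A.~Bernig, \emph{The normal cycle of a compact definable set}, Israel J. Math. \textbf{159} (2007), 373--411.

\bibitem{bb} A.~Bernig and L.~Br\"ocker, \emph{Lipschitz-Killing invariants}, Math. Nachr. \textbf{245} (2002), 5--25.

\bibitem{bk} L.~Br\"ocker and M.~Kuppe, \emph{Integral geometry of tame sets}, Geom. Dedicata \textbf{82} (2000), 285--323.

\bibitem{ch} S.-S.~Chern, \emph{A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. (2) \textbf{45} (1944), 747--752.

\bibitem{co} G.~Comte, \emph{\'Equisingularit\'e r\'eelle: nombres de Lelong et images polaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 757--788.

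\bibitem{cm} G.~Comte and M.~Merle, \emph{\'Equisingularit\'e r\'eelle II: invariants locaux et conditions de r\'egularit\'e}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 221--269.

\bibitem{dries} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{du} N.~Dutertre, \emph{Stratified critical points on the real Milnor fibre and integral-geometric formulas}, J. Singul. \textbf{13} (2015), 87--106.

\bibitem{fu} J.~H.~G.~Fu, \emph{Curvature measures of subanalytic sets}, Amer. J. Math. \textbf{116} (1994), 819--880.

\bibitem{hl} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{hi} H.~Hironaka, \emph{Normal cones in analytic Whitney stratifications}, Publ. Math. IH\'ES \textbf{36} (1969), 127--138.

\bibitem{kr} K.~Kurdyka and G.~Raby, \emph{Densit\'e des ensembles sous-analytiques}, Ann. Inst. Fourier \textbf{39} (1989), 753--771.

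\bibitem{lo} F.~Loeser, \emph{Formules int\'egrales pour certains invariants locaux des espaces analytiques complexes}, Comment. Math. Helv. \textbf{59} (1984), 204--225.

\bibitem{nv} N.~Nguyen and G.~Valette, \emph{Whitney stratifications and the continuity of local Lipschitz Killing curvatures}, arXiv:1507.01262.

\bibitem{pa} W.~Paw\l ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 555--560.

\bibitem{re} R.~C.~Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{rs} I.~Rivin and J.-M.~Schlenker, \emph{The Schl\"afli formula in Einstein manifolds with boundary}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 18--23.

\bibitem{si} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. 3, Australian National University, Canberra, 1983.

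\bibitem{te} B.~Teissier, \emph{Vari\'et\'es polaires II: multiplicit\'es polaires, sections planes, et conditions de Whitney}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982, 314--491.

\bibitem{tv} D.~Trotman and G.~Valette, \emph{On the local geometry of definably stratified sets}, arXiv:1701.05087.

\bibitem{va} G.~Valette, \emph{Volume, Whitney conditions and Lelong number}, Ann. Polon. Math. \textbf{93} (2008), 1--16.

\end{thebibliography}

\end{document}
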